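\documentclass[letterpaper,11pt]{article}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\FPT}{\textup{FPT}}
\newcommand{\W}[1]{\textup{W[#1]}}
\newcommand{\ETH}{\textup{ETH}}
\newcommand{\pds}{\ensuremath{p\textsc{-Dominating-Set}}}
\newcommand{\pclique}{\ensuremath{p\textsc{-Clique}}}
\newcommand{\dotcup}{\;\dot\cup\;}

\begin{document}

\title{The Inapproximability of the Parameterized Dominating Set Problem\\
by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Lin that
the dominating set problem has no constant-ratio fpt approximation unless
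$\FPT=\W1$. The same proof covers every computable ratio. The gap comes from
repeating one operation on set cover instances: replace the universe by its
$(s+1)$-tuples, and let a set cover a tuple if it contains two of the
entries. A cover of size $s$ survives this operation, while an optimum larger
than $s$ goes up. No hash families, codes, or threshold graphs are needed.
\end{abstract}

\section{Introduction}

In polynomial time, the domination number $\gamma(G)$ of an $n$-vertex graph
can be approximated within a factor of about $\ln n$~\cite{joh74}, and this
is essentially optimal unless $\textup{P}=\textup{NP}$~\cite{dinste14}. When
$\gamma(G)$ is small, one may hope to do better by allowing running time
$f(\gamma(G))\cdot|G|^{O(1)}$. An exact algorithm of this kind would imply
$\FPT=\W2$~\cite{dowfel95a}. Chen and Lin~\cite{chelin} showed that even a
constant approximation would imply $\FPT=\W1$.

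The difficulty in such a result is that the assumption $\FPT\ne\W1$ provides
no gap, so the reduction has to create one. Chen and Lin took theirs from
Lin's hardness proof for the biclique problem~\cite{lin18} and enlarged it by
a graph product. Later proofs use error-correcting codes, universal sets, or
perfect hash families. We show that the pigeonhole principle is enough.

\subsection*{Our results}
We give a new proof of the following theorem. For constant $\rho$ it is the
main result of Chen and Lin~\cite[Theorem~1.1]{chelin}. The general case was
first proved by Karthik, Laekhanukit, and Manurangsi~\cite{klm19}.

\begin{theo}\label{thm:main}
Assume $\FPT\ne\W1$, and let $\rho:\mathbb N\to\mathbb N^+$ be computable,
for instance constant. Then no fpt-algorithm finds in every graph $G$ a
dominating set of size at most $\rho(\gamma(G))\cdot\gamma(G)$.
\end{theo}

The proof rests on two observations about set cover. If $s$ sets cover the
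universe, then among any $s+1$ elements some two lie in the same one of these
sets. On the other hand, a minimum cover with more than $s$ sets has $s+1$
elements no two of which lie in the same set of the cover, because each of
its sets has a private element. So let the new elements be the $(s+1)$-tuples
of old ones, and let a set cover a tuple if it contains two entries. This
keeps every cover of size $s$ and destroys every minimum cover of larger
size. Repeating the step gives any gap we like. Each step raises the size of
the universe to the power $s+1$. We can afford that, since the clique problem
reduces to set cover with a universe of logarithmic size.

The other results of~\cite{chelin} follow as well
(Section~\ref{sec:consq}), among them the next one.

\begin{cor}\label{cor:promise}
Assume $\FPT\ne\W1$, and let $\beta:\mathbb N\to\mathbb N$ be computable,
nondecreasing, and unbounded. Then the minimum dominating set problem has no
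constant-ratio polynomial time approximation, even under the promise that the
input $G=(V,E)$ satisfies $\gamma(G)\le\beta(|V|)$.
\end{cor}

\subsection*{Related work}
The proof in~\cite{klm19} goes through communication protocols and gap label
cover. Lin~\cite{lin19} simplified it by first reducing to exact set cover
with a small universe, and then creating the gap by a self-reduction. We
follow this plan, and our Lemma~\ref{lem:start} is a version of the gap-free
first step from~\cite{klm19,lin19}. Lin's second step composes a threshold
graph, built from universal sets, with a hypercube set system. Karthik and
Livni-Navon~\cite{karnav21} built such graphs from codes, and Lin, Ren, Sun,
and Wang~\cite{lrsw23} used them to prove $\W2$-hardness for constant ratios.

The simplest earlier proof that we know of appears in Guruswami and
Ren~\cite{gurren26}. To rule out covers of size $h$, it takes a perfect hash
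family~\cite{ayz95} from the vertices of the clique instance to $[2h]$, and
lists all graphs $F$ on $[2h]$ with at most $h$ edges and no $k$-clique. For
every hash function and every $F$, it demands an edge that is not hashed into
$F$. Lin and Zheng~\cite{linzhe26} independently found a similar reduction.
Both papers also mention unpublished work of Karthik, which we have not seen.

Our proof does without both ingredients of~\cite{gurren26}. It lists and
solves no small clique instances. It needs no hashing, because it never has
to tell apart more than two vertices at a time, and one bit does that. The
whole gap comes from Lemma~\ref{lem:step}, and the only outside result used
for Theorem~\ref{thm:main} is the $\W1$-hardness of the clique problem. The
price is a worse dependence of the running time on $h$. This does not matter
for Theorem~\ref{thm:main}, but we do not obtain the near-logarithmic ratios
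of~\cite{gurren26,linzhe26}.

The combinatorial idea behind Lemma~\ref{lem:step} is known in other areas.
Combining $s+1$ leave-one-out solutions by a threshold is the induction step
in the Baker--Pixley theorem on near-unanimity operations~\cite{bakpix75},
and in the player simulation technique of Hirt and Maurer~\cite{hirmau00}.
Closest to our lemma is its use by Cohen et al.~\cite{cohen13} to build
formulas from $2$-out-of-$(s+1)$ gates; see also Kozachinskiy and
Podolskii~\cite[Sections~1.4 and~1.5]{kozpod22}. Our contribution is to turn
this step into a gap-producing reduction. We are not aware of an earlier use
of it for that purpose.

\subsection*{Organization of the paper}
Section~\ref{sec:pre} contains the notation and the gap-free reduction from
the clique problem. Section~\ref{sec:step} increases the gap by one, and
Section~\ref{sec:main} iterates this to prove Theorem~\ref{thm:main}. The
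remaining results of~\cite{chelin} are derived in Section~\ref{sec:consq},
and Section~\ref{sec:con} has some closing remarks.

\section{Preliminaries}\label{sec:pre}

We write $[n]:=\{1,\ldots,n\}$, and logarithms are to base $2$. Graphs
$G=(V,E)$ are finite and simple, and $|G|:=|V|+|E|$. A set $D\subseteq V$ is
\emph{dominating} if every vertex outside $D$ has a neighbor in $D$. The
least size of such a set is $\gamma(G)$, and \pds\ asks whether
$\gamma(G)\le k$, with parameter $k$. The problem \pclique\ asks whether $G$
has a clique of size $k$, written $K_k\subseteq G$. It is
$\W1$-complete~\cite{dowfel95b}, so an algorithm solving it in time
$f(k)\cdot|G|^{O(1)}$ with $f$ computable implies $\FPT=\W1$. In
Theorem~\ref{thm:main}, as in~\cite{chelin}, an \emph{fpt-algorithm} is one
that runs in time $g(\gamma(G))\cdot|G|^{O(1)}$ for a computable $g$.

A \emph{set system} $I=\big(U,(S_x)_{x\in X}\big)$ consists of a finite
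nonempty \emph{universe} $U$ and finitely many sets $S_x\subseteq U$. We say
that $x$ \emph{covers} the elements of $S_x$, and that $D\subseteq X$ is a
\emph{cover} if $\bigcup_{x\in D}S_x=U$. The least size of a cover is
$\tau(I)$, with $\tau(I):=\infty$ if there is none.

\subsection{The \W1-hardness of set cover with a small universe}
We start from the following reduction, which has no gap
(cf.~\cite{klm19,lin19}).

\begin{lem}\label{lem:start}
Given a graph $G$ with $n\ge2$ vertices and $k\ge2$, one can construct in
time $(k+n)^{O(1)}$ a set system $I$ with at most $k^3\lceil\log n\rceil$
elements such that $K_k\subseteq G$ if and only if $\tau(I)\le\binom k2$.
\end{lem}

\begin{proof}
Regard the vertices as distinct bit strings of length
$\ell:=\lceil\log n\rceil$. Let $P$ and $Q$ range over the two-element
subsets of $[k]$, where $P=Q$ is allowed. Let $X$ consist of all maps $x$
from some $P$ onto an edge of $G$, and let
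\[
U:=\big\{(P,Q,i,p)\;\big|\; i\in P\cap Q \text{ and } p\in[\ell]\big\}.
\]
A map $x$ covers $(P,Q,i,p)$ if its domain is $P$ and bit $p$ of $x(i)$ is
$0$, or if its domain is $Q$ and bit $p$ of $x(i)$ is $1$. Note that
$|U|=k(k-1)^2\ell$.

If $\varphi:[k]\to V$ enumerates a clique, then its $\binom k2$ restrictions
$\varphi|_P$ form a cover. Indeed, $(P,Q,i,p)$ is covered by $\varphi|_P$ or
by $\varphi|_Q$, according to bit $p$ of $\varphi(i)$.

Conversely, let $D$ be a cover of size at most $\binom k2$. Only maps with
domain $P$ cover $(P,P,i,1)$, so $D$ contains exactly one map $x_P$ for each
$P$. Suppose $x_P(i)\ne x_Q(i)$ for some $i\in P\cap Q$. After exchanging $P$
and $Q$ if necessary, some bit $p$ is $1$ in $x_P(i)$ and $0$ in $x_Q(i)$.
Then $(P,Q,i,p)$ is not covered, a contradiction. Hence the $x_P$ are the
restrictions of a single map $[k]\to V$. It sends every pair onto an edge, so
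its image is a $k$-clique.
\end{proof}

\section{Increasing the Gap by One}\label{sec:step}

Fix $s\in\mathbb N^+$. For a set system $I=\big(U,(S_x)_{x\in X}\big)$ we
define $I^+:=\big(U^{s+1},(S^+_x)_{x\in X}\big)$ by
\[
S_x^+:=\big\{(u_0,\ldots,u_s)\in U^{s+1}\;\big|\;
 \text{$u_i\in S_x$ for at least two indices $i$}\big\}.
\]

\begin{lem}\label{lem:step}
Let $j\ge s$ be an integer.
\begin{enumerate}
\item[(i)] If $\tau(I)\le s$, then $\tau(I^+)\le s$.
\item[(ii)] If $\tau(I)>j$, then $\tau(I^+)>j+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a cover of $I$ of size at most $s$. A tuple has $s+1$ entries, so by
the pigeonhole principle some member of the cover covers two of them.

(ii) Take any $x_0,\ldots,x_j\in X$, repetitions allowed. Since $\tau(I)>j$,
for each $i\in\{0,\ldots,s\}$ there is a $u_i\in U$ not covered by any of the
$j$ members $x_m$ with $m\ne i$. Thus $u_i\in S_{x_m}$ is possible only for
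$i=m$, and so no $x_m$ covers the tuple $(u_0,\ldots,u_s)$.
\end{proof}

\section{The Inapproximability of \pds}\label{sec:main}

Theorem~\ref{thm:main} follows from the reduction below.

\begin{theo}[Main]\label{thm:reduction}
There is an algorithm that, given a graph $G$ and integers $k\ge2$ and
$h\ge s:=\binom k2$, constructs a graph $H$ such that
\begin{enumerate}
\item[(i)] if $K_k\subseteq G$, then $\gamma(H)\le s$;
\item[(ii)] if $K_k\nsubseteq G$, then $h<\gamma(H)\le h+2$.
\end{enumerate}
It runs in time $f(k,h)\cdot|G|^{O(1)}$ for a computable function $f$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\mathbb A$ is an fpt-algorithm with ratio $\rho$. Given an instance
$(G,k)$ of \pclique\ with $k\ge2$, let $h:=\max_{j\in[s]}\rho(j)\cdot j$,
construct $H$, and run $\mathbb A$ on it. If $K_k\subseteq G$, then the
output has size at most $h$ by~(i). Otherwise it has size greater than $h$
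by~(ii). In both cases $\gamma(H)\le h+2$, and $h$ is computable from $k$. So
we have solved \pclique\ in fpt time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}
Adding isolated vertices if necessary, assume that $G$ has $n\ge2$ vertices.

\medskip\noindent\textbf{Construction of $H$.}
Let $I_s$ be the set system of Lemma~\ref{lem:start}, and let
$I_{j+1}:=I_j^+$ for $s\le j<h$. Write $I_h=\big(U,(S_x)_{x\in X}\big)$. The
graph $H$ is its incidence graph with $h+1$ copies of the universe. That is,
\[
V(H):=X\dotcup\big(U\times[h+1]\big),
\]
and there are two types of edges.
\begin{enumerate}
\item[(E1)] The set $X$ is a clique, and so is each copy $U\times\{t\}$.
\item[(E2)] A vertex $x\in X$ is adjacent to $(u,t)$ if $u\in S_x$.
\end{enumerate}

\noindent\textbf{Completeness.}
If $K_k\subseteq G$, then $\tau(I_s)\le s$, and hence $\tau(I_h)\le s$ by
Lemma~\ref{lem:step}(i). A cover of $I_h$ is nonempty, so it dominates $X$
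by~(E1). It dominates all other vertices by~(E2).

\medskip\noindent\textbf{Soundness.}
If $K_k\nsubseteq G$, then $\tau(I_s)>s$, and hence $\tau(I_h)>h$ by
Lemma~\ref{lem:step}(ii) and induction. A dominating set $D$ of size at most
$h$ would be disjoint from some copy $U\times\{t\}$. Then $D\cap X$ would
dominate this copy and thus be a cover of $I_h$, which is impossible. So
$\gamma(H)>h$. Taking one vertex from each clique in~(E1) shows
$\gamma(H)\le h+2$.

\medskip\noindent\textbf{Running time.}
Let $\ell:=\lceil\log n\rceil$ and $r:=(s+1)^{h-s}$. Since
$\ell^r/r!\le e^\ell\le4^\ell\le4n^2$, we have
\[
|U|\le(k^3\ell)^r\le 4\,k^{3r}\,r!\cdot n^2 .
\]
Moreover $|X|\le k^2n^2$, and every step of the construction takes time
polynomial in $n+h+|X|+|U|$. \qed

\section{Some Consequences}\label{sec:consq}

\begin{proof}[Proof of Corollary~\ref{cor:promise}]
Suppose that ratio $c\in\mathbb N^+$ is achievable under the promise. Given
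$(G,k)$, construct $H$ with $h:=cs$, and compute an $N$ with
$\beta(N)\ge h+2$. Add $N$ twins of some vertex $v$ of $H$, that is, new
vertices adjacent to each other, to $v$, and to the neighbors of $v$. This
does not change the domination number, so the resulting graph satisfies the
promise. The approximate solution has size at most $h$ if and only if
$K_k\subseteq G$. As $N$ depends only on $k$, this solves \pclique\ in fpt
time.
\end{proof}

The reduction theorem of Chen and Lin~\cite[Theorem~4.1]{chelin} is a special
case of Theorem~\ref{thm:reduction}. For $k\ge3$, $c\ge1$, and
$d:=\big(30c^2(k+1)^2\big)^{4k^3+3c}$, it asks for a graph whose domination
number is less than $1.1\,d^c$ if $K_k\subseteq G$, and greater than
$c\,d^c/3$ otherwise. Since $s<d$, it suffices to take $h:=c\,d^c$. The
running time improves from $f(k,c)\cdot|G|^{O(c)}$ to
$f(k,c)\cdot|G|^{O(1)}$.

Chen and Lin also exclude the ratio $(\log\gamma(G))^{1/(4+\varepsilon)}$
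under the exponential time hypothesis~\cite[Theorem~1.3]{chelin}.
Theorem~\ref{thm:main} with $\rho(j):=j+1$ excludes it already under
$\FPT\ne\W1$, which that hypothesis implies~\cite{chehua06}.

\begin{cor}
Assume $\FPT\ne\W1$. Then the minimum weight of a satisfying assignment of a
monotone circuit of depth $2$ has no fpt approximation with any computable
ratio.
\end{cor}

\begin{proof}
The dominating sets of a graph $(V,E)$ are exactly the satisfying assignments
of the circuit $\bigwedge_{v\in V}\big(z_v\vee\bigvee_{\{u,v\}\in E}z_u\big)$.
\end{proof}

\begin{rem}
One can also define an approximation algorithm to receive a bound
$\kappa\ge\gamma(G)$ as its parameter, and to return a dominating set of size
at most $\rho(\kappa)\cdot\kappa$. Theorem~\ref{thm:reduction} rules this out
too. Take $h:=\rho(s)\cdot s$, run the algorithm on $(H,s)$ up to its time
bound, and accept if it has produced a dominating set of size at most $h$.
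\end{rem}

\section{Conclusions}\label{sec:con}

Once set cover is known to be hard on a logarithmic universe, its
inapproximability within every computable ratio takes only the pigeonhole
principle. Lemma~\ref{lem:step} applies to every set system, and it changes
neither the number of sets nor the size of the small cover. However, one
application already raises the size of the universe to the power $s+1$. On
general instances it is therefore not an fpt-reduction, and it does not give
$\W2$-hardness. It would be interesting to find an equally simple proof of
the $\W2$-hardness of constant approximation~\cite{lrsw23}.

\begin{thebibliography}{99}\small

\bibitem{ayz95}
N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding.
\emph{J. ACM}, 42(4):844--856, 1995.

\bibitem{bakpix75}
K.~A. Baker and A.~F. Pixley.
Polynomial interpolation and the Chinese remainder theorem for algebraic
systems.
\emph{Math. Z.}, 143:165--174, 1975.

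\bibitem{chehua06}
J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia.
Strong computational lower bounds via parameterized complexity.
\emph{J. Comput. Syst. Sci.}, 72(8):1346--1367, 2006.

\bibitem{chelin}
Y.~Chen and B.~Lin.
The constant inapproximability of the parameterized dominating set problem.
\emph{SIAM J. Comput.}, 48(2), 2019. Theorem numbers refer to
arXiv:1511.00075.

\bibitem{cohen13}
G.~Cohen, I.~B. Damg{\aa}rd, Y.~Ishai, J.~K\"olker, P.~B. Miltersen, R.~Raz,
and R.~D. Rothblum.
Efficient multiparty protocols via log-depth threshold formulae.
In \emph{CRYPTO}, 2013.

\bibitem{dinste14}
I.~Dinur and D.~Steurer.
Analytical approach to parallel repetition.
In \emph{STOC}, 2014.

\bibitem{dowfel95a}
R.~G. Downey and M.~R. Fellows.
Fixed-parameter tractability and completeness I: Basic results.
\emph{SIAM J. Comput.}, 24(4):873--921, 1995.

\bibitem{dowfel95b}
R.~G. Downey and M.~R. Fellows.
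Fixed-parameter tractability and completeness II: On completeness for W[1].
\emph{Theor. Comput. Sci.}, 141:109--131, 1995.

\bibitem{gurren26}
V.~Guruswami and X.~Ren.
Almost optimal FPT inapproximability for $k$-SetCover.
arXiv:2609.19685, 2026.

\bibitem{hirmau00}
M.~Hirt and U.~Maurer.
Player simulation and general adversary structures in perfect multiparty
computation.
\emph{J. Cryptology}, 13(1):31--60, 2000.

\bibitem{joh74}
D.~S. Johnson.
Approximation algorithms for combinatorial problems.
\emph{J. Comput. Syst. Sci.}, 9(3):256--278, 1974.

\bibitem{klm19}
Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi.
On the parameterized complexity of approximating dominating set.
\emph{J. ACM}, 66(5), Article 33, 2019.

\bibitem{karnav21}
Karthik C.~S. and I.~Livni-Navon.
On hardness of approximation of parameterized set cover and label cover:
Threshold graphs from error correcting codes.
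In \emph{SOSA}, 2021. arXiv:2009.02778.

\bibitem{kozpod22}
A.~Kozachinskiy and V.~Podolskii.
Multiparty Karchmer--Wigderson games and threshold circuits.
\emph{Theory of Computing}, 18(15):1--33, 2022. Section numbers refer to
arXiv:2002.07444.

\bibitem{lin18}
B.~Lin.
The parameterized complexity of the $k$-biclique problem.
\emph{J. ACM}, 65(5), 2018.

\bibitem{lin19}
B.~Lin.
A simple gap-producing reduction for the parameterized set cover problem.
In \emph{ICALP}, 2019. arXiv:1902.03702.

\bibitem{lrsw23}
B.~Lin, X.~Ren, Y.~Sun, and X.~Wang.
Constant approximating parameterized $k$-SetCover is W[2]-hard.
In \emph{SODA}, 2023. arXiv:2202.04377.

\bibitem{linzhe26}
B.~Lin and X.~Zheng.
Near-logarithmic inapproximability of parameterized set cover.
arXiv:2609.19623, 2026.

\end{thebibliography}

\end{document}
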